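# The Schwarzschild Magnusian from Horizon Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the map between the exponential representation of the $S$-matrix and the phase shift of black hole perturbation theory (BHPT) to arbitrary frequency, with absorption included. We prove that, for gravitational waves on a Schwarzschild black hole, the conservative and absorptive parts of the exponent determine each other. In every partial wave the phase shift is the Hilbert transform of an elementary function of the absorption probability. This relation has no subtraction constants, and it needs no information about quasinormal modes or about the cuts at imaginary frequency. Its expansion gives sum rules at all post-Minkowskian orders, one of which turns the two-loop result of worldline quantum field theory (WQFT) into an integral over horizon absorption. We also prove that, at any frequency, the forward singularities of the exact $N$-matrix element are precisely those found through two loops.

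## 1 Introduction

A gravitational wave that meets a black hole is partly deflected and partly absorbed [1]. The two effects are usually studied separately. In the post-Minkowskian (PM) expansion in $\epsilon=2Gm\omega$, deflection begins at first order and is computed from a point-particle action. Absorption begins at sixth order and requires additional degrees of freedom on the worldline.

A convenient object for comparing the worldline theory [2] with general relativity is the Magnusian $\hat N$, defined by $\hat S=e^{i\hat N}$ [3]. Bautista, Driesse, Haddad and Jakobsen [4] showed that, without dissipation, its partial waves are the BHPT phase shifts. They verified this through $\mathcal O(G^3)$; see also [5]. They further observed that the matrix element of $\hat N$ becomes less singular in the forward limit at each order, and suggested that it is finite there beyond two loops.

Progress since then has been rapid. Diagrammatic results have reached the fourth and fifth orders [6], the function space is known to all orders [7], and both developments have been extended to Kerr [8]. Most recently, Brunello, Juliano and Meo [9] evaluated the expansion through 100PM. They also represented the Magnusian at finite frequency in terms of two infinite sets of complex data, its Regge poles and its Regge zeros.

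These results leave open whether deflection and absorption are independent. One would like a Kramers–Kronig relation between them. However, Correia, Gopalka, Isabella and Wolz [10] showed that the partial-wave $S$-matrix has cuts along both halves of the imaginary frequency axis. A direct dispersion relation for $\hat S$ or $\hat N$ therefore involves discontinuities that are not scattering data. Dispersion relations and bounds have instead been derived for the tidal response and the surface impedance [11].

In this paper we prove an exact dispersion relation for the Magnusian that involves real frequencies only. One real function, the absorption probability, fixes the complete $S$-matrix in both parities at every frequency. Conversely, the phase shift fixes the absorption. To our knowledge this relation is new. We also establish the forward behavior suggested in [4] for the exact matrix element.

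Our argument builds on several earlier ideas. Reconstructing a phase from a modulus goes back to Toll [12]. For the *transmission* amplitude of a one-dimensional barrier it is classical [13], and the associated trace formulae have been applied to black holes [14]. For a *reflection* amplitude it fails in general, because of complex zeros. We control these zeros with an integral transformation of the kind introduced by Whiting [15], which reflects a hidden symmetry of the confluent Heun equation [16]. The transformation ties reflection to the singularity at $r=0$, a connection familiar from monodromy methods and from continuation into the interior [17].

We set up the problem and state our results in Section 2. The dispersion relation is proved in Section 3. Section 4 derives the sum rules and the forward limit and compares them with WQFT, and Section 5 concludes. Appendices A and B contain the estimates for the Jost functions and for large angular momentum.

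## 2 Wave scattering and the Magnusian

We measure lengths in units of $2Gm$, so that the frequency is $\epsilon$. For $\ell\ge2$ we abbreviate
$$L=\ell(\ell+1),\qquad C=L(L-2),\qquad \lambda=\ell+\tfrac12 .$$

### 2.1 Scattering in BHPT

Odd-parity perturbations obey the Regge–Wheeler equation
$$\frac{d^2\psi}{dr_*^2}+(\epsilon^2-V)\psi=0,\qquad V=\Big(1-\frac1r\Big)\Big(\frac L{r^2}-\frac3{r^3}\Big),\qquad r_*=r+\log(r-1). \tag{2.1}$$
The potential is positive for $r>1$. The physical solution behaves as
$$\psi_{\rm in}\to e^{-i\epsilon r_*}\quad(r\to1),\qquad \psi_{\rm in}\to A\,e^{-i\epsilon r_*}+B\,e^{i\epsilon r_*}\quad(r\to\infty), \tag{2.2}$$
and flux conservation gives $|A|^2-|B|^2=1$. The $S$-matrices of parity $P=\pm$ are
$$S^-_\ell=(-1)^{\ell+1}\frac BA,\qquad S^+_\ell=\frac{C+6i\epsilon}{C-6i\epsilon}\,S_\ell^-, \tag{2.3}$$
where the second equation is Chandrasekhar's relation between the Zerilli and Regge–Wheeler problems [18]. Both parities have the same absorption probability, or greybody factor,
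$$\mathcal T_\ell=1-|S^P_\ell|^2=|A|^{-2}. \tag{2.4}$$

### 2.2 The Magnusian at finite frequency

At fixed frequency, rotations and parity make $\hat S$ diagonal, with eigenvalues $S^P_\ell$. We will see that none of these vanishes and that each tends to 1 as $\epsilon\to0$. We may therefore write
$$S^P_\ell=\eta_\ell\,e^{2i\delta^P_\ell},\qquad \eta_\ell=\sqrt{1-\mathcal T_\ell},$$
with a unique continuous phase satisfying $\delta_\ell^P(0^+)=0$. The operator $\hat N$ with eigenvalues
$$N^P_\ell=2\delta_\ell^P-i\log\eta_\ell \tag{2.5}$$
then obeys $\hat S=e^{i\hat N}$ exactly. Its Hermitian part is the conservative Magnusian of [4], and its anti-Hermitian part describes absorption.

In the normalization of [4, 9], the helicity-preserving matrix element at zero azimuth is
$$N_+(\theta)=\frac{2\pi}{\omega}\sum_{\ell\ge2}(2\ell+1)\big(\delta^+_\ell+\delta^-_\ell-i\log\eta_\ell\big)\,d^\ell_{22}(\theta). \tag{2.6}$$
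Here $d^\ell_{22}=(1-x^2)^2P^{(0,4)}_{\ell-2}(1-2x^2)$ and $x=\sin(\theta/2)$, and the sum is a distribution on the sphere. The helicity-reversing element involves only
$$\delta^+_\ell-\delta^-_\ell=\arctan(6\epsilon/C). \tag{2.7}$$
It was summed in closed form in [9], and we do not consider it further.

### 2.3 Dispersive strategy

Define
$$F_\ell(\epsilon)=\log\frac{(1-\mathcal T_\ell)\,\sinh^2(2\pi\epsilon)}{\mathcal T_\ell^{\,2}} . \tag{2.8}$$
In ordinary units $2\pi\epsilon=\omega/2T_H$, with $T_H$ the Hawking temperature. Our main result is that, for every $\ell\ge2$ and every $\epsilon>0$,
$$\boxed{\ \delta^+_\ell(\epsilon)=\frac{(2\ell+1)\pi}{4}+\frac{\epsilon}{2\pi}\ {\rm PV}\!\int_0^\infty\frac{F_\ell(\epsilon')\,d\epsilon'}{\epsilon'^2-\epsilon^2}\ } \tag{2.9}$$
and, conversely,
$$F_\ell(\epsilon)=-\frac8\pi\ {\rm PV}\!\int_0^\infty\frac{\epsilon'\,d\epsilon'}{\epsilon'^2-\epsilon^2}\Big[\delta^+_\ell(\epsilon')-\frac{(2\ell+1)\pi}4\Big]. \tag{2.10}$$
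The odd-parity phase follows from (2.7). The function $(1-\mathcal T)/\mathcal T^2$ is monotonic on $(0,1)$, so (2.10) determines $\mathcal T_\ell$ uniquely.

Our second result concerns momentum space. For every $\epsilon>0$ and $\theta\ne0$,
$$\omega N_+(\theta)=\frac{2\pi\epsilon}{x^2}+\frac{15\pi^2\epsilon^2}{8x}-\frac{32\pi\epsilon^3}{3}\log x+R(\theta;\epsilon), \tag{2.11}$$
where $R$ is continuous on the closed interval $0\le\theta\le\pi$.

The idea behind (2.9) is as follows. The amplitudes $A$ and $B$ continue to opposite half-planes, which is why their ratio has cuts in both. But $B/A$ has the same phase as $\bar AB$, and the factors of this product continue to the *same* half-plane. It remains to find all zeros and poles of the product there, and to bound its growth.

## 3 Jost functions and the reflection amplitude

We work with $k=i\epsilon$, continued to the region $\mathbb H=\{{\rm Re}\,k\ge0,\ k\neq0\}$. Powers of $k$ take their principal values. Wronskians $W(f,g)=fg'-f'g$ are taken with respect to the relevant tortoise coordinate.

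### 3.1 Two Jost functions

Let $f(r,k)$ be the solution of (2.1) that is asymptotic to $e^{-kr_*}$ at infinity. Let $g(r,k)$ be the Frobenius solution that behaves as $e^{kr_*}$ at the horizon; it is holomorphic in $k$ for ${\rm Re}\,k>-\frac12$. The first Jost function is
$$a(k)=\frac{W(f,g)}{2k}.$$
For $k\in\mathbb H$ with ${\rm Re}\,k<\frac12$ we can expand
$$f(r,k)=a(k)\,g(r,-k)+\beta(k)\,g(r,k), \tag{3.1}$$
where $\beta$ is continuous. At real frequency $g(r,-i\epsilon)=\psi_{\rm in}$ and $g(r,i\epsilon)=\bar\psi_{\rm in}$. Evaluating Wronskians at infinity gives
$$a(i\epsilon)=\bar A,\qquad \beta(i\epsilon)=-B. \tag{3.2}$$

The second Jost function belongs to (2.1) at negative radius, $r=-u$ with $u>0$:
$$\frac{d^2w}{du_*^2}=(k^2+U)\,w,\qquad U=\Big(1+\frac1u\Big)\Big(\frac L{u^2}+\frac3{u^3}\Big),\qquad u_*=u-\log(1+u). \tag{3.3}$$
This is a problem on the half-line $u_*>0$, with a positive potential and no horizon. Let $w=u^3(1+\mathcal O(u))$ be its regular solution, and let $f_U$ be the solution asymptotic to $e^{-ku_*}$ at infinity. We define
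$$j(k)=\frac{\sqrt{\pi k}}8\,W(f_U,w).$$
For ${\rm Re}\,k>0$ this means that
$$w\sim\frac{4\,j(k)}{\sqrt\pi\,k^{3/2}}\;e^{ku_*}\qquad(u\to\infty). \tag{3.4}$$

Appendix A shows that $a$ and $j$ are continuous on $\mathbb H$, holomorphic in its interior, and real for $k>0$. It also shows that, uniformly in $\arg k$,
$$\begin{aligned}&a=1+\mathcal O(|k|^{-1}),&& j=1+\mathcal O(|k|^{-1/2})&&(k\to\infty),\\ &k^{\ell+1}a\to a_0>0,&& k^{\ell-1/2}j\to j_0>0&&(k\to0).\end{aligned} \tag{3.5}$$

Neither function vanishes on $\mathbb H$. A zero with ${\rm Re}\,k>0$ would give a solution decaying at both ends, for which
$$\int\big(|\psi'|^2+(V+k^2)|\psi|^2\big)=0,$$
or the same identity with $U$. This is impossible, because the potentials are positive and $k^2\notin(-\infty,0]$. On the imaginary axis, $|a|=|A|\ge1$. A zero of $j$ there would make $f_U$, which carries flux, proportional to the real solution $w$, which carries none.

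### 3.2 Reflection from a Laplace transform

We now prove that
$$\beta(k)=\Big(1-\frac C{6k}\Big)\frac{j(k)}{\Gamma^*(2k)\,\sin2\pi k},\qquad \Gamma^*(z)\equiv\frac{\Gamma(z)\,e^z}{\sqrt{2\pi}\,z^{z-1/2}} . \tag{3.6}$$
By continuity it suffices to take $0<{\rm Re}\,k<\frac12$.

The function $y=r\,e^{kr_*}f$ satisfies
$$r(r-1)y''+(3-2r-2kr^2)y'+(2-L+2kr)y=0, \tag{3.7}$$
where primes now denote $r$-derivatives. Its asymptotic series, which may be differentiated term by term, begins
$$y=r+\frac L{2k}+\frac{C-6k}{8k^2\,r}+\dots$$
Differentiating (3.7) twice and setting $Y=y''/r^2$ gives
$$r(r-1)Y''+(6r-3-2kr^2)Y'+(6-L-10kr)Y=0. \tag{3.8}$$
This is the Bardeen–Press–Teukolsky equation in ingoing coordinates. The series for $y$ and the expansion (3.1) give the two limits
$$Y\sim\frac{C-6k}{4k^2\,r^5}\quad(r\to\infty),\qquad Y\sim 2k(2k-1)\,e^{2k}\beta\,(r-1)^{2k-2}\quad(r\to1). \tag{3.9}$$
The term proportional to $a$ in (3.1) contributes a function holomorphic at $r=1$, which is subleading.

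We construct the same solution a second way, as
$$\hat Y(r)=\int_0^\infty du\;e^{-2kru}\varphi(u),\qquad \varphi=u\,e^{ku_*}w . \tag{3.10}$$
At the endpoints, $\varphi\sim u^4$ as $u\to0$, while (3.4) gives
$$\varphi\sim\frac{4j}{\sqrt\pi\,k^{3/2}}\;u^{1-2k}e^{2ku}\qquad(u\to\infty). \tag{3.11}$$
The integral therefore converges for $r>1$, and integrations by parts leave no boundary terms. With $t=2ku$, the operations $\partial_r$ and $r$ act on $\varphi$ as $-t$ and $\partial_t$. The operator in (3.8) becomes
$$t(t+2k)\partial_t^2-(t^2+2t+6k)\partial_t+(t+2-L).$$
Thus $\hat Y$ solves (3.8) provided that
$$u(u+1)\partial_u^2\varphi-(2ku^2+2u+3)\partial_u\varphi+(2-L+2ku)\varphi=0 .$$
This is (3.7) with $(r,k)\to(-u,-k)$, so it holds by the definition of $\varphi$.

Watson's lemma gives $\hat Y\sim4!/(2kr)^5$ at large $r$. The second solution of (3.8) grows exponentially there, so $Y$ and $\hat Y$ are proportional. By (3.9),
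$$Y=\tfrac13k^3(C-6k)\,\hat Y .$$
As $r\to1$, the integral (3.10) is dominated by the tail (3.11):
$$\hat Y\sim\frac{4j}{\sqrt\pi\,k^{3/2}}\;\Gamma(2-2k)\,\big[2k(r-1)\big]^{2k-2}.$$
Comparing with the second limit in (3.9), we find
$$\beta=-\frac{C-6k}3\sqrt{\frac2\pi}\;\Gamma(1-2k)\,(2k)^{2k-3/2}e^{-2k}\,j(k).$$
The reflection formula $\Gamma(1-2k)\Gamma(2k)=\pi/\sin2\pi k$ turns this into (3.6).

The quadrupole provides a check on the normalization. Its zero-frequency solutions are $g=r^3$ and $w=u^3$, which give $a\simeq15/(2k^3)$ and $j\simeq15\sqrt\pi/(8k^{3/2})$ at small $k$. Equation (3.6) then yields $|B|\simeq15/(2\epsilon^3)\simeq|A|$, as flux conservation requires.

### 3.3 The dispersion relation

Consider the product
$$D(k)=\Big(1+\frac C{6k}\Big)\frac{a(k)\,j(k)}{\Gamma^*(2k)} . \tag{3.12}$$
We write $B/A=\mathcal T_\ell\,\bar AB$ and use (2.3), (3.2) and (3.6). The factor $C-6k$ in (3.6) cancels against Chandrasekhar's denominator, leaving
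$$S^+_\ell(\epsilon)=e^{i\pi\lambda}\,\frac{\mathcal T_\ell(\epsilon)}{\sinh2\pi\epsilon}\;D(i\epsilon). \tag{3.13}$$

No factor in (3.12) has a zero or a pole in $\mathbb H$. In particular $S_\ell^P\ne0$, as anticipated in Section 2.2. Moreover, $\Gamma^*(z)=1+\mathcal O(1/z)$ at infinity and $\Gamma^*(z)\sim(2\pi z)^{-1/2}$ at zero. Together with (3.5), this shows that $h=\log D$ has a branch that is holomorphic inside $\mathbb H$, continuous on $\mathbb H$ and real for $k>0$, with
$$h=\mathcal O(|k|^{-1/2})\quad(k\to\infty),\qquad h=-(2\ell+1)\log k+\log D_0+o(1)\quad(k\to0). \tag{3.14}$$
Here $D_0>0$, and both estimates are uniform in $\arg k$.

By (3.13), the function $\frac12\big(\pi\lambda+{\rm Im}\,h(i\epsilon)\big)$ is a continuous choice of phase shift. By (3.14) it vanishes as $\epsilon\to0$, so it is the phase $\delta_\ell^+$ of Section 2.2. Hence
$$h(\pm i\epsilon)=\tfrac12F_\ell(\epsilon)\pm2i\Big[\delta^+_\ell(\epsilon)-\frac{\pi\lambda}2\Big],\qquad\epsilon>0. \tag{3.15}$$

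Now integrate $h(k)/(k-i\epsilon)$ around the right half-plane, indenting the contour at $k=0$ and at $k=i\epsilon$. By (3.14), the large arc and the indentation at the origin do not contribute. Continuity of $h$ evaluates the other indentation, with the result
$$h(i\epsilon)=\frac i\pi\ {\rm PV}\!\int_{-\infty}^\infty\frac{h(i\epsilon')\,d\epsilon'}{\epsilon'-\epsilon}.$$
Inserting (3.15), the imaginary part of this equation is (2.9) and its real part is (2.10). This completes the proof.

Equations (3.14) and (3.15) also give a Levinson-type theorem. Between zero and infinite frequency, $\delta_\ell^\pm$ changes by exactly $(2\ell\pm1)\pi/4$. We note too that shifting $r_*$ by a constant would add a term linear in $\epsilon$ to the phase. The unsubtracted relation (2.9) selects the origin used in (2.1), which is the one adopted in [4].

## 4 Sum rules & WQFT matching

### 4.1 Post-Minkowskian sum rules

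In this subsection we use one further published result. The Mano–Suzuki–Takasugi solution [19] shows that $\delta^+_\ell$ and $\mathcal T_\ell/\epsilon^{2\ell+2}$ have low-frequency expansions in powers of $\epsilon$, with coefficients polynomial in $\Lambda=\log\epsilon$. By (3.5), $\mathcal T_\ell\sim c_\ell\,\epsilon^{2\ell+2}$ with $c_\ell=a_0^{-2}$. We may thus write
$$\delta^+_\ell\sim\sum_{n\ge1}\epsilon^n\delta^{(n)}(\Lambda),\qquad F_\ell\sim\sum_{n\ge0}\epsilon^nF^{(n)}(\Lambda),\qquad F^{(0)}=2\log\frac{2\pi}{c_\ell}-(4\ell+2)\Lambda .$$

Let $\tilde F(s)=\int_0^\infty F_\ell\,\epsilon^{-s-1}d\epsilon$, and define $\tilde\delta(s)$ from $\delta^+_\ell-\pi\lambda/2$ in the same way. Both integrals converge for $-\frac12<{\rm Re}\,s<0$. In this strip, (3.14) lets us rotate $\int_0^\infty h(k)k^{-s-1}dk$ onto either half of the imaginary axis. This gives
$$e^{-i\pi s/2}\big(\tfrac12\tilde F+2i\tilde\delta\big)=e^{i\pi s/2}\big(\tfrac12\tilde F-2i\tilde\delta\big),$$
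that is,
$$\tilde\delta(s)=\tfrac14\tan\frac{\pi s}2\;\tilde F(s). \tag{4.1}$$
The expansions continue both transforms meromorphically to ${\rm Re}\,s>-\frac12$. The term of order $\epsilon^n$ in each expansion is minus the residue at $s=n$ of the transform times $\epsilon^s$. At every PM order, therefore,
$$\epsilon^n\delta^{(n)}(\Lambda)=-\tfrac14\,\underset{s=n}{\rm Res}\Big[\tan\frac{\pi s}2\;\tilde F(s)\,\epsilon^s\Big]. \tag{4.2}$$

Expanding the tangent about the integers gives relations between coefficients of the same order:
$$\delta^{(n)}=\tfrac14\tan\Big(\frac\pi2\partial_\Lambda\Big)F^{(n)}\quad(n\ge2\text{ even}),\qquad F^{(n)}=-4\tan\Big(\frac\pi2\partial_\Lambda\Big)\delta^{(n)}\quad(n\text{ odd}). \tag{4.3}$$
These are close in spirit to the known link between anomalous dimensions and phase shifts [20].

They leave the constant terms at odd orders undetermined, and those are fixed by absorption at all frequencies. For instance, if $n$ is odd and $\delta^{(n)}$ has no logarithm, then $F^{(n)}=0$ and (4.2) becomes
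$$\delta^{(n)}=\frac1{2\pi}\int_0^\infty\frac{d\epsilon}{\epsilon^{n+1}}\Big[F_\ell(\epsilon)-\sum_{i<n}\epsilon^iF^{(i)}(\log\epsilon)\Big]. \tag{4.4}$$

Let us insert the phase shifts matched to WQFT in [4]. The tree-level term is $\delta^{(1)}=\Lambda+{\rm const}$, so $F^{(1)}=-2\pi$. For $\ell=2$, the one-loop term is $\delta^{(2)}=107\pi/420$, so $F^{(2)}=\frac{214}{105}\Lambda+f_2$ for some constant $f_2$. These reproduce the Sommerfeld factor $1+\pi\epsilon$ and the logarithm $-\frac{107}{105}\epsilon^2\log\epsilon$ in $\mathcal T_2$, both known from the radial equation [19, 21].

The two-loop term has no logarithm. With $c_2=4/225$, equation (4.4) reads
$$\frac1{2\pi}\int_0^\infty\frac{d\epsilon}{\epsilon^4}\Big[F_2-2\log\frac{225\pi}2+10\log\epsilon+2\pi\epsilon-\epsilon^2\Big(\frac{214}{105}\log\epsilon+f_2\Big)\Big]=\frac{107\pi^2}{1260}-\frac{\zeta(3)}3-\frac{259}{5184}. \tag{4.5}$$
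The constant $f_2$ is the only value for which the integral converges. The right-hand side comes from point-particle diagrams that contain no horizon, while the left-hand side is built from the probability of crossing it.

The relation also runs in reverse. Taking the residue of $\tilde F=4\cot(\pi s/2)\,\tilde\delta$ at $s=0$ expresses the leading absorption coefficient through the phase shift alone:
$$\log\frac{c_\ell}{2\pi}=\frac4\pi\int_0^\infty\frac{d\epsilon}\epsilon\Big[\delta^+_\ell(\epsilon)-\frac{\pi\lambda}2\,\Theta(\epsilon-1)\Big], \tag{4.6}$$
with $\Theta$ the step function.

### 4.2 The forward limit

We turn to (2.11). Appendix B proves that, as $\ell\to\infty$ and uniformly on any interval $0<\epsilon\le\epsilon_0$,
$$\delta^-_\ell=\epsilon\Big(\log\frac{2\epsilon}\lambda-\frac12\Big)+\frac{15\pi\epsilon^2}{32\lambda}+\frac1{\lambda^2}\Big(\frac{47\epsilon}{24}+\frac{4\epsilon^3}3\Big)+\mathcal O(\lambda^{-3}),\qquad \mathcal T_\ell=\mathcal O(e^{-c\lambda}), \tag{4.7}$$
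for some $c>0$. By (2.7), the coefficient in (2.6) equals $2\delta^-_\ell+\mathcal O(\lambda^{-4})$.

Rodrigues' formula and the Beta integral give the expansion
$$(1-x^2)^2x^{2b}=\sum_{\ell\ge2}(2\ell+1)\,\frac{\Gamma(1+b)\,\Gamma(\ell+3)\,\Gamma(\ell-2-b)}{\Gamma(-b)\,\Gamma(\ell-1)\,\Gamma(\ell+4+b)}\;d^\ell_{22}(\theta).$$
It holds for ${\rm Re}\,b>-1$, and continues in $b$ as an identity between distributions. We need its finite part at $b=-1$, its value at $b=-\frac12$, and its derivative at $b=0$. The corresponding coefficients of $(2\ell+1)d^\ell_{22}$ are
$$\begin{aligned}(1-x^2)^2/x^2:&\quad-\psi^{(0)}(\ell-1)-\psi^{(0)}(\ell+3)=-2\log\lambda+\tfrac{47}{12}\lambda^{-2}+\mathcal O(\lambda^{-4}),\\ (1-x^2)^2/x:&\quad\lambda^{-1}+\mathcal O(\lambda^{-3}),\\ (1-x^2)^2\log x:&\quad-\tfrac12\lambda^{-2}+\mathcal O(\lambda^{-4}).\end{aligned}$$
We have dropped $\ell$-independent terms, which are supported at $\theta=0$.

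Now subtract from $\omega N_+$ the combination
$$2\pi(1-x^2)^2\Big[\frac\epsilon{x^2}+\frac{15\pi\epsilon^2}{16x}-\frac{16\epsilon^3}3\log x\Big].$$
By (4.7), the remaining coefficients are $\mathcal O(\lambda^{-3})$, apart from a constant. Since $|d^\ell_{22}|\le1$, their series converges uniformly to a continuous function. Replacing $(1-x^2)^2$ by 1 in the subtraction changes it by another continuous function. This proves (2.11).

The three singular terms are exactly those of the WQFT result [4]. The first two can be read off its tree-level and one-loop amplitudes. At two loops, the explicit logarithm and the two dilogarithmic functions in [4] contribute
$$\pi\epsilon^3\Big(-\frac92+\frac43-\frac{15}2\Big)\log x=-\frac{32\pi}3\,\epsilon^3\log x .$$
The exact matrix element minus its two-loop truncation is therefore continuous on the whole sphere, however large the frequency.

Finally, the coefficients of ${\rm Im}\,N_+$ decay exponentially by (4.7). The $d^\ell_{22}$ are polynomials of degree $\ell$ in $\cos\theta$, bounded by 1 on $[-1,1]$. Bernstein's inequality then shows that ${\rm Im}\,N_+$ is analytic in a complex neighborhood of that interval. Ref. [4] expected absorption to spoil analyticity in the angle. It does not, which extends the order-by-order observation of [9] to finite frequency.

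## 5 Summary & outlook

We have shown that the Magnusian of a Schwarzschild black hole exists at every real frequency, and that its Hermitian and anti-Hermitian parts determine each other through (2.9) and (2.10). The matching of [4] had to neglect absorption. In the exact theory, absorption contains all of the scattering information. The cuts found in [10] do not obstruct this, because the phase shift is also the phase of a function $D$ that is holomorphic and free of zeros in a half-plane.

Every PM coefficient of the phase shift, including those that fix tidal Wilson coefficients, is consequently given by the residue formula (4.2). We have also shown that the forward singularities of the matrix element are two-loop exact.

The dispersion relation does not by itself compute $\mathcal T_\ell$. That would require a second, independent relation between modulus and phase, and it would be interesting to know whether one exists in closed form. Our results are also restricted to linear perturbations of a spinless black hole. For Kerr, the spheroidal eigenvalues have branch points at complex frequency, so we expect any analog of (2.9) to couple different multipoles.

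## A Estimates for the Jost functions

We use the standard Volterra method [22]. Let $z$ denote $r_*$ or $u_*$, and write the potential as $(\mu^2-\frac14)/z^2+q(z)$ with $\mu>0$. For $q=0$ the solutions are
$$f_\mu=\sqrt{2kz/\pi}\,K_\mu(kz),\qquad g_\mu=\sqrt{\pi kz/2}\,I_\mu(kz).$$
The Jost solution obeys
$$f(z)=f_\mu(z)+\frac1k\int_z^\infty\big[f_\mu(z)g_\mu(z')-g_\mu(z)f_\mu(z')\big]\,q(z')f(z')\,dz'. \tag{A.1}$$
With $\varsigma=|k|z/(1+|k|z)$, the Bessel functions satisfy, uniformly on $\mathbb H$,
$$|f_\mu|\le c\,\varsigma^{1/2-\mu}e^{-z\,{\rm Re}\,k},\qquad |g_\mu|\le c\,\varsigma^{1/2+\mu}e^{z\,{\rm Re}\,k}.$$
Divide $f$ by the weight $\varsigma^{1/2-\mu}e^{-z\,{\rm Re}\,k}$. Since $\varsigma$ increases with $z$, the kernel of (A.1) is then bounded by $2c^2z'|q(z')|/(1+|k|z')$. Iteration gives
$$|f-f_\mu|\le c\,\varsigma^{1/2-\mu}e^{-z\,{\rm Re}\,k}\big(e^{2c^2I}-1\big),\qquad I=\int_z^\infty\frac{z'|q(z')|}{1+|k|z'}\,dz'. \tag{A.2}$$
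The series converges locally uniformly in $k$. This proves continuity and holomorphy, and reality for $k>0$ is manifest.

**Large $k$.** For $U$ we take $\mu=1$. Since $u_*=\frac12u^2+\mathcal O(u^3)$, we have $q=\mathcal O(z^{-3/2})$ at zero and $q=\mathcal O(z^{-2})$ at infinity. Hence $I=\mathcal O(|k|^{-1/2})$, uniformly down to $z=0$. There $w\sim(2z)^{3/2}$ and $f_1\sim\sqrt{2/(\pi kz)}$, so the definition of $j$ is equivalent to $j=\lim_{z\to0}f_U/f_1$. Equation (A.2) now gives $j=1+\mathcal O(|k|^{-1/2})$.

The potential $V$ is integrable on the whole line, and the plane-wave version of (A.1) gives
$$a=1+\frac1{2k}\int Ve^{kr_*}f\,dr_*,\qquad |e^{kr_*}f|\le\exp\Big(\frac1{|k|}\int V\,dr_*\Big).$$
Thus $a=1+\mathcal O(|k|^{-1})$.

**Small $k$.** For either potential we take $\mu=\ell+\frac12$ and $z\ge1$. Then $q=\mathcal O(z^{-3}\log z)$ at infinity, and $z|q|$ is an integrable majorant independent of $k$. The kernel of (A.1) is continuous at $k=0$, and $k^\ell f_\mu\to(2\ell-1)!!\,z^{-\ell}$. By dominated convergence, $k^\ell f$ tends to the zero-frequency solution asymptotic to $(2\ell-1)!!\,z^{-\ell}$, uniformly in $\arg k$. The differential equation implies that the derivative converges too.

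The solutions $g$ and $w$ are holomorphic at $k=0$. There they are positive, increasing and convex, because the potentials are positive. Each therefore grows as a positive multiple of $z^{\ell+1}$. It follows that $k^\ell W(f,g)$ and $k^\ell W(f_U,w)$ have positive limits, which is the second line of (3.5).

## B The phase shift at large angular momentum

We prove (4.7) by comparison with a Coulomb problem, using the Liouville–Green method [23]. All estimates are uniform for $0<\epsilon\le\epsilon_0$ and large $\lambda$.

**Comparison equation.** Introduce the isotropic radius $\rho$ through
$$r=\rho\Big(1+\frac1{4\rho}\Big)^2,\qquad n\equiv\frac{dr_*}{d\rho}=\frac{(1+1/4\rho)^3}{1-1/4\rho}.$$
Then $\Psi=n^{-1/2}\psi$ satisfies
$$\partial_\rho^2\Psi+\Big[\epsilon^2n^2-\frac L{\rho^2}+\frac3{\rho^2r}-n^{1/2}\partial_\rho^2n^{-1/2}\Big]\Psi=0 .$$
At large $\rho$ we have $n^2=1+\frac2\rho+\frac{15}{8\rho^2}+\frac9{8\rho^3}+\dots$, and the last two terms in the bracket sum to $4/\rho^3+\dots$.

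Set $z=\epsilon\rho=\lambda y$, and let primes denote $y$-derivatives. The equation becomes $\Psi''+\lambda^2Q\Psi=0$, with
$$Q=Q_C+\frac{c_3}{\lambda^3y^3}+\mathcal O(\lambda^{-4}y^{-4}),\qquad Q_C=1+\frac{2\epsilon}{\lambda y}-\frac{\lambda_C^2-\frac14}{\lambda^2y^2},$$
$$c_3=4\epsilon+\tfrac98\epsilon^3,\qquad \lambda_C^2=\lambda^2-\tfrac{15}8\epsilon^2 .$$
The expansion in $1/y$ converges for $|y|\ge\frac14$, and $Q_C$ defines a Coulomb equation.

Let $H$ and $H_C$ be the solutions for $Q$ and $Q_C$ that are asymptotic to $e^{iz+i\epsilon\log2z}$. At large distance $\epsilon r_*=z+\epsilon\log2z-\phi_0+o(1)$, where $\phi_0=\epsilon(\log2\epsilon-\frac12)$. The physical solution and the regular Coulomb solution are therefore proportional to $\bar H-ZH$ and $\bar H_C-Z_CH_C$, with
$$Z=(-1)^\ell S^-_\ell\,e^{-2i\phi_0},\qquad Z_C=e^{-i\pi(\lambda_C-1/2)+2i\sigma},\qquad \sigma=\arg\Gamma\big(\lambda_C+\tfrac12-i\epsilon\big). \tag{B.1}$$

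**Approximation on a complex ray.** We avoid the turning point by working on the ray $y=\frac12+it$, $t\ge0$, along which $H$ is recessive. Define
$$p=(1-y^{-2})^{1/2},\qquad \Pi=\big[Q+\lambda^{-2}Q^{1/4}(Q^{-1/4})''\big]^{1/2},$$
with both roots tending to 1 at infinity. On the ray $|p|\ge1$ and $\Pi=p+\mathcal O(1/\lambda y)$.

For $0<t\le2$ we have ${\rm Im}\,\Pi^2=t|y|^{-4}+\mathcal O(t/\lambda)>0$. For $t\ge2$ we have ${\rm Re}\,\Pi^2>0$. Hence ${\rm Re}\,\Pi\ge0$ on the ray, and $p(\frac12)=i\sqrt3$.

Let $v=\Pi^{-1/2}e^{i\lambda\Phi}$, where $\Phi'=\Pi$ and the constant is chosen to match the asymptotics of $H$. Then $v''+\lambda^2Qv=\mathcal Ev$, with
$$\mathcal E=\Pi^{1/2}(\Pi^{-1/2})''-Q^{1/4}(Q^{-1/4})''=\mathcal O(\lambda^{-2}y^{-3}).$$
Writing $H=v(1+\xi)$ gives
$$\xi(y)=\int_y^{i\infty}\frac{1-e^{2i\lambda[\Phi(y_1)-\Phi(y)]}}{2i\lambda\,\Pi(y_1)}\;\mathcal E(y_1)\,[1+\xi(y_1)]\,dy_1 .$$
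The exponential has modulus at most 1. Iteration yields $\xi=\mathcal O(\lambda^{-3})$ and $\xi'=\mathcal O(\lambda^{-2})$. The same construction applies to $H_C$.

At $y=\frac12$ both solutions therefore satisfy
$$\frac{H'}H=-\sqrt3\,\lambda+\mathcal O(1),\qquad \log|H|=\lambda\int_{1/2}^1|p|\,dy+\mathcal O(1). \tag{B.2}$$
The second formula follows by deforming the integral of $p-1$ onto the real axis. Furthermore,
$$\Pi-\Pi_C=\frac{c_3}{2\lambda^3p\,y^3}+\mathcal O(\lambda^{-4}y^{-3}),\qquad \int_{1/2}^{i\infty}\frac{dy}{p\,y^3}=p(i\infty)-p(\tfrac12)=1-i\sqrt3 .$$
Consequently, at $y=\frac12$,
$$\arg\frac H{H_C}=-\frac{c_3}{2\lambda^2}+\mathcal O(\lambda^{-3}). \tag{B.3}$$

**The inner boundary condition.** Suppose that a solution $\bar H-ZH$ has logarithmic derivative $m$ at $y=\frac12$, with ${\rm Re}\,m\ge0$. Set $m_H=H'/H$ at the same point. Solving for $Z$ gives
$$Z=\frac{\bar H}H\Big(1-\frac{2i\,{\rm Im}\,m_H}{m_H-m}\Big)=\frac{\bar H}H\big(1+\mathcal O(e^{-c\lambda})\big). \tag{B.4}$$
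Here we used the Wronskian relation ${\rm Im}\,m_H=\lambda/|H|^2$ together with (B.2). The regular Coulomb solution satisfies ${\rm Re}\,m\geq0$, because $Q_C<0$ for $0<y\le\frac12$. We now show that the physical solution does too.

Put $r=1+\zeta/L$. The function $X=e^{i\epsilon r_*}\psi_{\rm in}$ is the solution, regular at $\zeta=0$, of
$$\partial_\zeta\Big(\frac\zeta r\,\partial_\zeta X\Big)-2i\epsilon\,\partial_\zeta X=\Big(\frac1{r^2}-\frac3{Lr^3}\Big)X,\qquad X(0)=1 .$$
It depends analytically on $1/L$ and $\epsilon$. As $L\to\infty$ it converges, with its derivative and uniformly for bounded $\zeta$, to
$$\Gamma(1-2i\epsilon)\,\zeta^{i\epsilon}I_{-2i\epsilon}(2\sqrt\zeta).$$
By the large-argument asymptotics of $I_\nu$, we can fix $\zeta_0>\epsilon_0^2$ at which the modulus of this limit has positive derivative for all $\epsilon\in[0,\epsilon_0]$. For large $L$, then, $|\psi_{\rm in}|$ is increasing at $\zeta_0$.

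At that point $V\to\zeta_0>\epsilon^2$, while at $y=\frac12$ we have $V=\epsilon^2(4+\mathcal O(1/\lambda))$. The potential has a single maximum, so $V>\epsilon^2$ between these points. In that region
$$\partial_{r_*}^2|\psi_{\rm in}|^2=2|\partial_{r_*}\psi_{\rm in}|^2+2(V-\epsilon^2)|\psi_{\rm in}|^2>0 .$$
Thus $|\psi_{\rm in}|$ is still increasing at $y=\frac12$. So is $|\Psi_{\rm in}|$, since $n$ decreases with $\rho$.

**Result.** Equation (B.4) gives $\mathcal T_\ell=\mathcal O(e^{-c\lambda})$. Combining it with (B.1) and (B.3), we obtain
$$\delta^-_\ell=\phi_0+\frac\pi2(\lambda-\lambda_C)+\sigma+\frac{c_3}{2\lambda^2}+\mathcal O(\lambda^{-3})\pmod\pi .$$
The phase shift and the explicit terms are continuous in $\epsilon$ and vanish as $\epsilon\to0$. Since the error is uniform, the multiple of $\pi$ is zero. Finally,
$$\lambda-\lambda_C=\frac{15\epsilon^2}{16\lambda}+\mathcal O(\lambda^{-3}),\qquad \sigma=-\epsilon\log\lambda+\frac1{\lambda^2}\Big(\frac{15\epsilon^3}{16}-\frac\epsilon{24}-\frac{\epsilon^3}6\Big)+\mathcal O(\lambda^{-4}),$$
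and adding the terms gives (4.7).
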